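# A short proof for approximate colored closest pairs in query rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xue (SODA 2019) gave two data structures that report a $(1+\varepsilon)$-approximate closest bichromatic pair in a query rectangle, under any monotone norm. We prove both results with one simpler structure, which matches the smaller of the two space bounds and improves both query bounds. It can also be built in near-linear time. The proof uses two elementary lemmas, and the only outside tools are range trees and planar point location.

## 1. The problem and the result

A norm on $\mathbb R^2$ is *monotone* if $\|(x,y)\|\le\|(x',y')\|$ whenever $|x|\le|x'|$ and $|y|\le|y'|$. Let $S$ be a set of $n\ge2$ points in the plane, colored with any number of colors. A pair $\{a,b\}\subseteq S$ is *bichromatic* if its points have different colors, and its *length* is $\|a-b\|$. Rectangles are closed and axis-parallel. We use the real RAM, with constant-time evaluation of the norm, and we do not assume general position.

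**Theorem 1.** For every monotone norm and every $0<\varepsilon\le1$, there is a data structure on $S$ with the following property. Given a rectangle $R$, it returns a bichromatic pair in $R$ whose length is at most $1+\varepsilon$ times the minimum over all such pairs, or correctly reports that there is none. It has

- space $O(\varepsilon^{-1}n\log^3n)$,
- query time $O(\log^3n+\varepsilon^{-1}\log^2n)$, and
- construction time $O(\varepsilon^{-1}n\log^4n)$.

All bounds are deterministic and worst-case.

### Previous results

Xue [10] introduced this problem. The main result of that paper consists of the first two rows below, with $O(\cdot)$ omitted.

| Source | Space | Query time |
|---|---|---|
| [10, Theorem 4.6] | $\varepsilon^{-1}n\log^4n$ | $\log^4n+\varepsilon^{-1}\log^3n+\varepsilon^{-2}\log n$ |
| [10, Theorem 4.8] | $\varepsilon^{-1}n\log^3n$ | $\log^5n+\varepsilon^{-1}\log^4n+\varepsilon^{-2}\log^2n$ |
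| Theorem 1 | $\varepsilon^{-1}n\log^3n$ | $\log^3n+\varepsilon^{-1}\log^2n$ |

Efficient construction was left open in [10]. I know of no later improvement or different proof, and the 2025 overview in [6] refers to [10] for the colored problem. The uncolored Euclidean problem has an exact solution with $O(n\log^2n)$ space and $O(\log^2n)$ query time [11]. That solution uses packing arguments that fail for colored points.

Our hypothesis on the norm is the same as in the theorems of [10]. It covers $L_p$ for $1\le p\le\infty$. The text of [10] also mentions $0<p<1$, but these functions violate the triangle inequality, which both proofs use.

### What is new

Xue's proof has four stages:

1. A greedy coreset is bounded by a two-level recurrence and a charging argument.
2. Structures for strips and quadrants are derived from the coreset.
3. An auxiliary "anchored" problem is solved using angular sectors and range searching in triangles and quadrilaterals.
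4. Two reductions, one for each theorem, decompose a rectangle query into these subproblems.

We need none of these stages. We use one operation, a *probe*, which looks for neighbors of a point in $O(1/\varepsilon)$ parallel slabs. Every point is probed in advance at $O(\log n)$ scales. The resulting pairs answer a query unless an endpoint of the optimal pair is very close to a corner of $R$. In that case the data point nearest that corner can replace the endpoint, and one more probe finds its partner.

Sections 2–4 contain the whole proof. Section 5 is a by-product: a short proof of Xue's general coreset theorem, with the size in $\mathbb R^d$ reduced from $O(\varepsilon^{-1}n\log^dn)$ to $O(\varepsilon^{-1}n\log n)$.

### Ideas from earlier work

Sharathkumar and Gupta [9] and Bae and Smid [3] combine stored pairs with a separate treatment of corners in the uncolored problem. Lemma 2 uses the overlapping blocks of the sparse table for range minima [4]. It plays a role similar to that of the semi-separated pair decomposition in [1]. Probes resemble the grid-based choice of edges in the weak local spanners of Ashur and Har-Peled [2]. It is standard that points close to an endpoint of a closest bichromatic pair share its color; see, for example, [7]. The searching techniques in Section 4 are known and are credited there.

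## 2. Two lemmas

Rescale the axes so that $\|(1,0)\|=\|(0,1)\|=1$. This preserves rectangles and monotonicity. Monotonicity and the triangle inequality then give
$$
\|v\|_\infty\le\|v\|\le\|v\|_1\le2\|v\|_\infty. \tag{1}
$$
An *enemy* of $a\in S$ is a point of $S$ whose color differs from that of $a$. Put $k=\lceil20/\varepsilon\rceil$, so $k\ge20$.

### Scales

**Lemma 2.** In $O(n\log n)$ time one can assign to each $a\in S$ a set $D(a)$ of $O(\log n)$ positive numbers such that, for all distinct $a,b\in S$, some $s\in D(a)\cup D(b)$ satisfies
$$\|a-b\|\le s\le4\|a-b\|.$$

*Proof.* Sort the points by $x$-coordinate, so that $x_1\le\dots\le x_n$. Give the $i$th point all nonzero numbers $4|x_i-x_j|$ for which $|i-j|\in\{1,2,4,8,\dots\}$. Do the same for the $y$-coordinates.

Let $\ell=\|a-b\|_\infty$. By symmetry, assume that $\ell=x_j-x_i$, where $i<j$ are the ranks of $a$ and $b$. Let $r$ be the largest power of two with $r\le j-i$. Since $j-r\le i+r$, we have
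$$[x_i,x_j]=[x_i,x_{i+r}]\cup[x_{j-r},x_j].$$
The longer of the two intervals on the right has length between $\ell/2$ and $\ell$. Four times this length is a number $s\in D(a)\cup D(b)$ with $2\ell\le s\le4\ell$. Finally, $\ell\le\|a-b\|\le2\ell$ by (1). ∎

### Probes

Let $a=(a_x,a_y)\in S$, let $s>0$, and let $X$ be a rectangle or the whole plane. Cut the strip $|x-a_x|\le s$ into $2k$ closed vertical slabs of width $s/k$. In each slab, consider the enemies of $a$ that lie in $X$, and select

- a lowest one among those with $y\ge a_y$, and
- a highest one among those with $y\le a_y$,

whenever they exist. Repeat with the roles of $x$ and $y$ exchanged. Let $\operatorname{Probe}(a,s,X)$ be the set of pairs $\{a,b'\}$ with $b'$ selected. It contains at most $8k$ pairs, all bichromatic.

**Lemma 3.** Let $a,b$ be enemies in a rectangle $R$, and let $s\ge\|a-b\|$. Suppose that either

1. $X=R$, or
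2. $X=\mathbb R^2$, and $\|b-c\|_\infty\ge s/k$ for every corner $c$ of $R$.

Then $\operatorname{Probe}(a,s,X)$ contains a pair that lies in $R$ and has length at most $\|a-b\|+s/k$.

*Proof.* In case 2, the point $b$ cannot be closer than $s/k$ to both a vertical and a horizontal side of $R$, since it would then be that close to their common corner in $L_\infty$. Exchanging the axes if necessary, assume in this case that $b$ is at distance at least $s/k$ from both vertical sides.

In either case, $|b_x-a_x|\le s$ by (1), so $b$ lies in one of the vertical slabs. Thus $b$ is eligible for one of the two selections in that slab. The point $b'$ chosen by that selection satisfies
$$|b'_x-b_x|\le s/k,\qquad b'_y\text{ lies between }a_y\text{ and }b_y\text{ (inclusive)}.$$
Put $z=(b_x,b'_y)$. Then $z\in R$, and $\|a-z\|\le\|a-b\|$ by monotonicity. The point $b'$ is obtained from $z$ by a horizontal shift of at most $s/k$. Hence $\|a-b'\|\le\|a-b\|+s/k$.

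In case 1, $b'\in R$ by construction. In case 2, the shift is too short to leave $R$. ∎

## 3. The algorithm

**Preprocessing.** Store the set of pairs
$$P=\bigcup_{a\in S}\ \bigcup_{s\in D(a)}\operatorname{Probe}(a,s,\mathbb R^2).$$
Its size is $O(\varepsilon^{-1}n\log n)$.

**Query.** Given $R$, do the following.

1. Find a shortest pair of $P$ that lies in $R$, if there is one.
2. For each of the four corners $c$ of $R$:
   - find a point $p\in S\cap R$ nearest to $c$ in $L_1$;
   - find the least $L_1$-distance $t$ from $p$ to an enemy of $p$ in $R$;
   - compute $\operatorname{Probe}(p,t,R)$.
3. Return a shortest pair found in steps 1 and 2.

If $p$ does not exist or has no enemy in $R$, then $R$ contains no bichromatic pair, and we report this.

**Correctness.** Every pair found is bichromatic and lies in $R$. Let $\{a,b\}$ be a shortest bichromatic pair in $R$, and let $\delta$ be its length. By Lemma 2, we may name its endpoints so that some $s\in D(a)$ satisfies $\delta\le s\le4\delta$.

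*Case A: $\|b-c\|_\infty\ge s/k$ for every corner $c$.* By case 2 of Lemma 3, $P$ contains a pair in $R$ of length at most $\delta+4\delta/k\le(1+\varepsilon)\delta$. Step 1 finds a pair at least as short.

*Case B: $\|b-c\|_\infty<s/k$ for some corner $c$.* Let $p$ and $t$ be as computed for this corner. By (1) and the choice of $p$,
$$
\|p-b\|\le\|p-c\|_1+\|b-c\|_1\le2\|b-c\|_1<\frac{4s}{k}\le\frac{16\delta}{k}<\delta.
$$
No bichromatic pair in $R$ is shorter than $\delta$, so $p$ has the color of $b$. Therefore $a$ is an enemy of $p$.

Let $q$ be an enemy of $p$ in $R$ that minimizes $\|p-q\|$, and call this minimum $\rho$. Then
$$\rho\le\|p-a\|\le\|p-b\|+\delta\le(1+16/k)\delta.$$
By (1), $\|v\|\le\|v\|_1\le2\|v\|$ for all $v$, so $\rho\le t\le2\rho$. Apply case 1 of Lemma 3 to $p$, $q$ and the scale $t$. It shows that step 2 finds a pair of length at most
$$
\rho+\frac tk\le\Bigl(1+\frac2k\Bigr)\Bigl(1+\frac{16}k\Bigr)\delta\le\Bigl(1+\frac{20}k\Bigr)\delta\le(1+\varepsilon)\delta,
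$$
where the middle inequality uses $k\ge16$. This proves correctness.

## 4. Implementation

Only orthogonal range-minimum searches remain. We use two textbook facts.

**Range trees** [5, Chapter 5]. In a balanced search tree on one coordinate of $m$ points, each point belongs to $O(\log m)$ subtrees. The points in a query interval form a union of $O(\log m)$ subtrees, which can be found in $O(\log m)$ time. Thus adding an interval constraint to a minimum search multiplies its space, query time and construction time by $O(\log m)$. In particular, a planar range tree has $O(m\log m)$ nodes and expresses the points in any rectangle as a union of $O(\log^2m)$ canonical subsets.

**Point location** [8]. A planar polygonal subdivision with $m$ edges can be preprocessed in $O(m\log m)$ time and $O(m)$ space so that the face containing a query point is found in $O(\log m)$ time.

### Searching the points

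A *point search* minimizes one of the eight functions $\pm x$, $\pm y$, $\pm x\pm y$ over the points of $S$ in a possibly unbounded rectangle, optionally excluding one color.

Each selection in a probe is one point search. An $L_1$-nearest point or enemy in $R$ is found with at most four point searches. Indeed, within each quadrant around a given point, the $L_1$-distance to that point is $\pm x\pm y$ plus a constant.

For each of the eight functions, build a planar range tree. As in [10], store two points with every canonical subset: a minimizer, and a minimizer among that point's enemies, if any. Whichever color is excluded, one of these two is a minimizer among the remaining points, if any remain. For the same reason, the two points of a node can be computed from those of its children in constant time.

This takes $O(n\log n)$ space and $O(n\log^2n)$ construction time. A point search takes $O(\log^2n)$ time.

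### Searching the stored pairs

Let $m=|P|$. A pair with bounding box $[x_1,x_2]\times[y_1,y_2]$ lies in $R=[x^-,x^+]\times[y^-,y^+]$ exactly when
$$(-x_1,\,x_2,\,-y_1,\,y_2)\le(-x^-,\,x^+,\,-y^-,\,y^+)$$
coordinatewise. Weight each pair by its length. Step 1 then asks, among $m$ weighted points in $\mathbb R^4$, for a lightest one dominated by a query point.

The two-dimensional version of this search reduces to point location by a staircase construction, also used in [11]. First replace coordinates by ranks, breaking ties arbitrarily. Binary search converts a query to an equivalent one with half-integer coordinates, so there are no degeneracies.

Sort the points by increasing weight, and let $Q_i$ be the northeast quadrant with apex at the $i$th point. The answer to a query $z$ is the first $i$ with $z\in Q_i$. So it suffices to locate $z$ among the regions $Q_i\setminus\bigcup_{j<i}Q_j$.

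Insert the quadrants in order. Their union is always bounded by a staircase. Each nonempty new region adds just two segments or rays, running up and right from its apex until they meet the staircase. The subdivision therefore has $O(m)$ edges. We build it in $O(m\log m)$ time by keeping the staircase in a balanced search tree, since each apex enters and leaves the staircase at most once.

Point location now solves the two-dimensional search with $O(m)$ space and $O(\log m)$ query time. Two range-tree levels handle the other two coordinates. The result has $O(m\log^2m)$ space, $O(\log^3m)$ query time and $O(m\log^3m)$ construction time.

### Totals

We have $m=O(\varepsilon^{-1}n\log n)$. Since $P$ is a set of pairs of points of $S$, also $m\le n^2$, and so $\log m=O(\log n)$. The total space is therefore $O(\varepsilon^{-1}n\log^3n)$.

A query makes one search in $P$ and $O(k)$ point searches. It takes $O(\log^3n+\varepsilon^{-1}\log^2n)$ time.

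Computing $P$ takes $O(kn\log n)$ point searches, plus $O(\log n)$ time per generated pair to discard duplicates. Building the search structure on $P$ takes $O(\varepsilon^{-1}n\log^4n)$ time, which dominates. This completes the proof of Theorem 1. ∎

## 5. A by-product: smaller coresets

This section is not needed for Theorem 1.

Let $\Pi$ be a set of pairs on $n\ge2$ points in $\mathbb R^d$, where $d$ is constant. Lengths are measured in a monotone norm, defined coordinatewise as before. Following [10], call a family $\mathcal X$ of ranges *well-behaved* on $\Pi$ if the following two conditions hold.

- Every $\phi\in\Pi$ lies in a range $X_\phi\in\mathcal X$ that is contained in every range of $\mathcal X$ containing $\phi$.
- If $\phi,\psi\in\Pi$ share exactly one point, and this point is a vertex of the bounding box of $\phi\cup\psi$, then $X_\phi$ and $X_\psi$ are nested.

Xue [10, Theorem 2.8] proved the next statement with size $O(\varepsilon^{-1}n\log^dn)$.

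**Theorem 4.** Let $\mathcal X$ be well-behaved on $\Pi$, and let $0<\varepsilon\le1$. There is a set $\Pi'\subseteq\Pi$ of size $O(\varepsilon^{-1}n\log n)$ with the following property. Whenever $X\in\mathcal X$ contains a pair of $\Pi$ of length $\delta$, it contains a pair of $\Pi'$ of length at most $(1+\varepsilon)\delta$.

*Proof.* Rescale the axes so that $\|v\|_\infty\le\|v\|\le d\|v\|_\infty$. Use the construction of Lemma 2 on all $d$ coordinates, with the factor $2d$ in place of $4$. The same proof gives, for all distinct points $a,b$, a scale $s\in D(a)\cup D(b)$ with $\|a-b\|\le s\le2d\|a-b\|$.

Put $K=\lceil2d/\varepsilon\rceil$. For each point $a$, each $s\in D(a)$, each $i\in\{1,\dots,K\}$ and each closed orthant $Q$ with apex $a$, form the group
$$\bigl\{\{a,b\}\in\Pi:\ b\in Q,\ \|a-b\|\le is/K\bigr\}.$$
By the second condition, the ranges $X_\phi$ of the pairs in a group form a chain. From each nonempty group, put into $\Pi'$ one pair whose range is smallest. There are $O(\varepsilon^{-1}n\log n)$ groups.

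Now let $\phi=\{a,b\}\in\Pi$ have length $\delta$ and lie in $X\in\mathcal X$. Name its endpoints so that some $s\in D(a)$ satisfies $\delta\le s\le2d\delta$. Then $\phi$ belongs to a group with parameters $a$, $s$ and $i=\lceil K\delta/s\rceil\le K$. The pair $\psi$ kept from this group satisfies $\psi\subseteq X_\psi\subseteq X_\phi\subseteq X$. Its length is at most $is/K\le\delta+s/K\le(1+\varepsilon)\delta$. ∎
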